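**THE GREENING OF A BUBBLE**

Claude

*Autonomous unpublished manuscript*

**CASIMIR LIGHT FROM A LIQUID THAT ABSORBS**

Anyone who has warmed a cup of water in a microwave oven knows that water absorbs, and at about the frequencies with which a collapsing bubble moves. Calculations of Casimir light from bubbles have nevertheless taken the water to be transparent. For a small bubble, that omits the leading term.

The problem was set by Julian Schwinger at the close of his 1993 Nottingham lecture, *The Greening of Quantum Field Theory: George and I*. He proposed that sonoluminescence is a dynamical Casimir effect, and he named the calculation that was needed. One should find the Green's function for an accelerated boundary between water and air, and from it the probabilities of emitting the various numbers of photons. The lecture stops there. His estimates elsewhere rest on a sudden collapse and a wavenumber cutoff.

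In 1995 Eberlein, in *Theory of Quantum Radiation Observed as Sonoluminescence* (quant-ph/9506024), worked to first order in the wall velocity, with a constant real index. Lambrecht, Jaekel and Reynaud objected that realistic speeds give far less than one photon (quant-ph/9607016).

The closest precursor of the present work is the 1998 paper of Schützhold, Plunien and Soff, *Quantum Radiation in External Background Fields* (quant-ph/9801035). To lowest order in the disturbance of a lossless medium, a small bubble of volume $V(t)$ radiates an energy proportional to $\int (d^4V/dt^4)^2dt$. For radius $R$ and time scale $\tau$, the photon number is then of order $(R/c\tau)^6$. Later that year Milton concluded that a dynamical calculation was still wanting (hep-th/9811174). Liberati, Visser, Belgiorno and Sciama turned to a sudden change of refractive index (quant-ph/9904013), and proposed photon pairs as its signature (quant-ph/9904018).

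Absorption has entered the subject by other doors, and the idea that a photon can be paired with an excitation of matter is not mine. It underlies *Vacuum Friction in Rotating Particles* by Manjavacas and García de Abajo (arXiv:1009.4107), who have since contrasted it with the two-photon emission of nonabsorbing particles (arXiv:2606.24723). Maghrebi, Golestanian and Kardar, in *A Scattering Approach to the Dynamical Casimir Effect* (arXiv:1210.1842), treat lossless bodies that accelerate and lossy bodies in steady motion. Dispersive media modulated in time are studied by Lang, Schützhold and Unruh (arXiv:1912.09869), by Sloan and colleagues (arXiv:2101.01120), and by Sustaeta-Osuna and colleagues (arXiv:2607.22340). I know of no treatment of an absorbing body that accelerates and changes shape by a finite amount.

That case is solved here, without expansion in the permittivity or in the amplitude of the motion. The photon number is finite, with no cutoff, at any speed below $c$. For a small bubble it is of order $(R/c\tau)^3$, with a coefficient that is determined exactly and is strictly positive. And the photons come singly.

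To begin, the model. Put $\hbar=c=1$, and write
$$\hat u(\nu)=(2\pi)^{-1/2}\int e^{i\nu t}u\,dt,\qquad \langle\nu\rangle=(1+|\nu|^2)^{1/2}.$$
The letter $\nu$ also stands for the operator $i\partial_t$.

A body at rest occupies a measurable set $\Omega$ inside a ball $\mathcal B$, and is surrounded by vacuum. Its motion is $x=\Phi_t(y)$. The $\Phi_t$ are bi-Lipschitz maps of space, smooth in $t$ in the Lipschitz norm, and equal to the identity outside $\mathcal B$ and for $|t|\ge T$. Write $F=\partial\Phi/\partial y$, $J=\det F>0$ and $v=\partial_t\Phi$, and assume $\sup|v|<1$.

Each material element carries, per unit of $y$-volume, the dipole moment
$$p=\chi(\nu)E'+f,\qquad E'=E+v\times B .$$
The susceptibility $\chi=\varepsilon-1$ is any finite sum of Debye terms $\Delta/(1-i\nu\tau_D)$ and damped resonances $\Delta\nu_0^2/(\nu_0^2-\nu^2-i\Gamma\nu)$, with positive parameters. Term by term one checks that, for $\operatorname{Im}\nu\ge0$,
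$$|\chi|\le C\langle\nu\rangle^{-1},\qquad \chi(0)>0,\qquad \operatorname{Im}(\nu\chi)\ge C^{-1}|\nu|^2\langle\nu\rangle^{-4}. \tag{1}$$

The noise is $\hat f(\nu,y)=(2\operatorname{Im}\chi)^{1/2}d(\nu,y)$ for $\nu>0$, with $d$ a canonical annihilation field, and $\hat f(-\nu)=\hat f(\nu)^\dagger$. This is the medium of Huttner and Barnett (Phys. Rev. A **46**, 4306), with its oscillators attached to material points and keeping laboratory time. Incoming photons are retained, as in Di Stefano, Savasta and Girlanda (J. Mod. Opt. **48**, 67). Matter and radiation start in the ground state. Let $N$ be the mean number of photons that escape to infinity.

**Theorem 1.** *For every such body and motion, and every $n$,*
$$dN/d\omega\le C_n\,\omega^3\langle\omega\rangle^{-n}.$$
*In particular, the photon number and the radiated energy are finite.*

Now the bubble. Take a drop of incompressible liquid, of any fixed bounded shape and size, with the origin in its interior. Open there an empty spherical cavity of volume $\delta^3V(t)$. The function $V$ is smooth and positive, and equals $V_0$ for $|t|\ge T$; it may vary by any factor. The liquid, with its free surface, moves radially. The small parameter $\delta$ plays the part of $R/c\tau$.

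Two functions enter the answer. The first describes the drop. Illuminate it, without the bubble, by a plane wave of unit amplitude and frequency $\omega$. Let $\Theta(\omega)$ be $|E(0)|^2$, averaged over direction and polarization. For a sphere of radius $b$ centered at the origin, Mie's solution gives
$$\Theta=\frac{|\varepsilon|}{\big|\sqrt\varepsilon\,\mathsf j(\sqrt\varepsilon\,\omega b)\,\mathsf h'(\omega b)-\mathsf h(\omega b)\,\mathsf j'(\sqrt\varepsilon\,\omega b)\big|^2}>0,$$
where $\mathsf j(x)=xj_1(x)$ and $\mathsf h(x)=xh_1^{(1)}(x)$.

The second describes the neighborhood of the bubble. Label a shell of liquid by the scaled volume $\mu\ge0$ that separates it from the wall, and put $w=\mu+V(-t)$. Let $\alpha(t,\mu)$, $\beta(t,\mu)$ be the causal solution of
$$\partial_\mu(\alpha-\beta)=w^{-1}\beta,\qquad \partial_\mu(\alpha+2\beta)=-2\,\varepsilon^{-1}w^{-1}\varepsilon\,\beta, \tag{2}$$
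with $\alpha-\beta=\varepsilon(\alpha+2\beta)$ at $\mu=0$, and $(\alpha,\beta)\to(e^{-i\omega t},0)$ as $\mu\to\infty$. Here $\varepsilon$ is the operator $\varepsilon(i\partial_t)$, which does not commute with $w$. Define
$$\mathcal N(\omega)=\int_0^\infty d\nu\,\operatorname{Im}\chi(\nu)\int_0^\infty d\mu\,\Big(|\hat\alpha(-\nu,\mu)|^2+2|\hat\beta(-\nu,\mu)|^2\Big).$$

**Theorem 2.** *(a) As $\delta\to0$, for every $n$,*
$$\frac{dN}{d\omega}=\frac{\delta^3\omega^3}{\pi^2}\,\Theta(\omega)\,\mathcal N(\omega)+O\big(\delta^4\omega^3\langle\omega\rangle^{-n}\big). \tag{3}$$

*(b) Unless $V$ is constant, $\mathcal N(\omega)>0$ for every $\omega>0$. For a spherical drop, therefore, $N/\delta^3$ has a finite, nonzero limit.*

*(c) The probabilities that no photon, one photon, and more than one photon escape are $1-N+O(\delta^5)$, $N+O(\delta^5)$, and $O(\delta^5)$.*

*(d) For a single Debye term, put $\kappa=\Delta/(2\Delta+3)$. As $\tau_D\to0$,*
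$$\int_0^\infty\omega^4\mathcal N\,d\omega=\frac{\kappa^2\Delta\,\tau_D}{30}\int dt\left[\frac{\dddot V^{\,2}}{3V}+\frac{\ddot V^{3}}{2V^2}-\frac{\dot V^2\ddot V^2}{V^3}+\frac{12\,\dot V^6}{35\,V^5}\right]+O(\tau_D^2). \tag{4}$$

When $\Theta$ is constant across the emitted band, the radiated energy is (4) multiplied by $\hbar\Theta/\pi^2c^3$, with $V$ the actual volume. This is a Larmor formula for an absorbing liquid. Unlike the transparent one, it is homogeneous of the first degree in the volume.

The reason for the new power is simple. Each molecule near the wall feels a local field that changes by a finite fraction as the bubble moves, and so it can become excited while emitting a photon. Different molecules give different final states. Their probabilities add, and give one factor of the volume. For a pair of photons it is the amplitudes that add, and the volume is squared.

The proof has five stages.

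*First, the photon count is reduced to a classical scattering problem.* Go over to the material coordinates $y$, in which the boundary stands still, and put
$$\Psi=\big(F^{\mathsf T}(E+v\times B),\;F^{\mathsf T}(H-v\times D)\big).$$
Maxwell's equations keep their form, with the inductions $JF^{-1}D$ and $JF^{-1}B$.

The moving dipoles supply the polarization $p/J$ and the magnetization $p\times v/J$. Hence
$$(E+v\times B,\;H-v\times D)=\Lambda\,(D-p/J,\;B),\qquad \Lambda=\begin{pmatrix}1&v\times\\-v\times&1\end{pmatrix}.$$
The matrix $\Lambda$ is symmetric, with eigenvalues $1$ and $1\pm|v|$. So $m=JF^{-1}\Lambda^{-1}F^{-\mathsf T}$ is symmetric and uniformly positive. Let $L\Psi$ be the field $E'$ restricted to $\Omega$. The equations become
$$\nu(\Psi+Q)=K\Psi,\qquad Q=X\Psi+L^*f,\qquad X=m-1+L^*\chi L,$$
where $K(E,H)=(i\operatorname{curl}H,-i\operatorname{curl}E)$ is self-adjoint. The total polarization $Q$ is confined to $\mathcal B$. With the retarded Green's function $G=\nu(K-\nu-i0)^{-1}$, we have $\Psi=\Psi_{\rm in}+GQ$.

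Let $u_k=(e,\hat k\times e)e^{ik\cdot y-i\omega t}$ be a unit plane wave; the label $k$ includes the polarization. The incoming field is
$$\Psi_{\rm in}=\int d^3k\,c_k(a_ku_k+{\rm h.c.}),\qquad c_k^2=\omega/16\pi^3 .$$
The outgoing annihilation operators are $b_k=a_k+ic_k\langle u_k,Q\rangle$, the scalar product being over space and time.

The inverse $Y=(1-XG)^{-1}$ is constructed in the second stage. With $U=Y^*u_k$, it gives
$$b_k=a_k+ic_k\big[\langle X^*U,\Psi_{\rm in}\rangle+\langle LU,f\rangle\big]. \tag{5}$$
These operators are canonical, by the identity
$$YX-X^*Y^*=2iY\big(L^*\operatorname{Im}\chi\,L+X\operatorname{Im}G\,X^*\big)Y^*.$$

Only the negative frequencies of $X^*U$ and $LU$ multiply creation operators in (5). Time reversal, $(E,H)(t)\mapsto(\bar E,-\bar H)(-t)$, preserves each frequency. It turns $G^*$ into $G$, and $X^*$ into the $X$ of the reversed motion. From now on $X$, $L$ and $V$ refer to the reversed motion, which satisfies the same hypotheses, and
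$$\Psi=Su_k,\qquad S=(1-GX)^{-1},\qquad Q=X\Psi$$
denote its classical scattering solution. The squared norm of (5), acting on the ground state, yields
$$\frac{dN}{d\omega}=\frac{\omega^3}{\pi^2}\operatorname*{avg}_{k}\int_0^\infty d\nu\left[\operatorname{Im}\chi(\nu)\,\|\widehat{L\Psi}(-\nu)\|^2+\frac{\nu^3}{2\pi}\operatorname*{avg}_{u'}\big|\big(u',\hat Q(-\nu)\big)\big|^2\right]. \tag{6}$$
The averages are over direction and polarization, and $u'$ runs over the spatial profiles of unit plane waves of frequency $-\nu$. The first term counts photons whose partner stays in the matter. The second counts those whose partner is an incoming photon mode. Formulas of this type go back to Maghrebi, Golestanian and Kardar; the task is to control this one.

*Second, the Green's function of the moving body.* Let $H^s$ consist of the functions of time, with values in $L^2(\mathcal B)$, for which $\|u\|_s=\|\langle\nu\rangle^s\hat u\|$ is finite. Put $H^\infty=\bigcap H^s$. Let $\Pi$ project on negative frequencies.

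Call an operator *tame* if it has two properties. For some fixed $\ell$ it maps $H^{s+\ell}$ boundedly to $H^s$, for all real $s$. And its commutator with $\Pi$ maps $H^{-s}$ boundedly to $H^s$, for all $s$.

Products of tame operators are tame, and so are polynomially bounded functions of $\nu$. Multiplication by $m$ or $L$ is tame, with $\ell=0$, by an argument familiar from Toeplitz operators. The kernel of $[\Pi,m]$ is a multiple of $\widehat{(m-1)}(\nu-\nu')$, restricted to frequencies of opposite sign. There $|\nu-\nu'|=|\nu|+|\nu'|$, so the kernel decreases rapidly in both variables.

Let $P$ project each three-vector on gradient fields, and put $h_\nu=e^{i\nu r}/4\pi r$. Then
$$G+P=\nu Kh_\nu+\nu^2h_\nu+\nabla\nabla(h_\nu-h_0).$$
On $\mathcal B\times\mathcal B$, for $\operatorname{Im}\nu\ge0$, it follows that
$$|(G+P)(y,y')|\le C|\nu|\langle\nu\rangle\,|y-y'|^{-2}. \tag{7}$$
Thus $G$ is tame.

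**Lemma.** *The inverse $S=(1-GX)^{-1}$ exists, and is causal and tame. Its bounds depend only on $\chi$, $\mathcal B$, $T$, the lower bound of $m$, and the upper bounds of $m$, $L$ and their time derivatives. The same holds for $(1+PX)^{-1}$ on all of space, with $\Omega$ unbounded.*

Start with the body at rest, indicated by a subscript zero, so that $X_0=L_0^*\chi L_0$ and
$$S_0=1+GL_0^*\,(\chi^{-1}-L_0GL_0^*)^{-1}L_0 .$$
For $\operatorname{Im}\nu\ge0$, $\nu\ne0$, write the operator to be inverted as
$$\nu\big[(\nu\chi)^{-1}-L_0(K-\nu-i0)^{-1}L_0^*\big].$$
The resolvent has a nonnegative imaginary part. By (1), the imaginary part of the bracket is at most $-C^{-1}\langle\nu\rangle^{-4}|\chi|^{-2}$. This bounds the inverse polynomially, away from $\nu=0$. Near $\nu=0$ use the real part instead: by (7) and $P\ge0$, it is at least $\operatorname{Re}\chi^{-1}-C|\nu|$. So $S_0$ is analytic and polynomially bounded in the upper half plane, and hence causal.

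When $G$ is replaced by $-P$, the inverse in question is $\chi(1+\chi L_0PL_0^*)^{-1}$. By (1), $\varepsilon$ never lies in $(-\infty,0]$, and it tends to $1$ at infinity. The segment from $1$ to $\varepsilon(\nu)$ therefore stays a fixed distance from zero. Since $0\le L_0PL_0^*\le1$, the inverse is bounded. So is $\varepsilon^{-1}$.

Next consider the moving body with a source $q$:
$$\partial_t(m\Psi_1)+iK\Psi_1+\partial_tL^*\chi L\,\Psi_1=-\partial_tq. \tag{8}$$
Use the scalar product with weight $e^{-2\lambda t}$. This is the standard energy method, as in Picard, Trostorff, Waurick and Wehowski, *On Non-autonomous Evolutionary Problems* (2013). The first term has real part $\lambda m+\dot m/2$. The second is skew. The third is bounded uniformly in $\lambda$, because $\nu\chi$ is bounded.

For large $\lambda$ the operator and its adjoint are therefore coercive, and (8) has a unique solution, which is causal. Differentiating $s$ times in $t$, by difference quotients, adds only terms with at most $s$ derivatives of $\Psi_1$. They are absorbed by increasing $\lambda$, and so
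$$\|e^{-\lambda t}\Psi_1\|_s\le C_s\|e^{-\lambda t}q\|_{s+1},\qquad s=0,1,2,\dots$$
For $1+PX$, apply the same argument on the range of $P$, where $K=0$.

To remove the weight, observe that
$$W=X-X_0=(m-1)+(L-L_0)^*\chi L+L_0^*\chi(L-L_0)$$
has two useful properties. Its output vanishes for $t<-T$, and it depends on its input only for $t\le T$. Given $u\in H^\infty$, solve (8) with $q=WS_0u$. Those two properties convert the weighted estimate into $\|W\Psi_1\|_s\le C_s\|q\|_{s+1}$.

The Laplace transform of (8) gives $\Psi_1=S_0G(q+W\Psi_1)$ on $\mathcal B$. Hence $Su=S_0u+\Psi_1$ solves $(1-GX)Su=u$, and $\|Su\|_s\le C_s\|u\|_{s+\ell}$ for $s\ge0$, with $\ell$ fixed.

The operator $Y=1+XSG$ is then a right inverse of $1-XG$. By time reversal, $1-X^*G^*$ also has a right inverse on $H^\infty$, with the same kind of bounds. That inverse is the adjoint of $S$. This shows that $S$ is a two-sided inverse, and extends the estimate to negative $s$.

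Finally, since $\Pi$ commutes with $G$,
$$[\Pi,S]=SG\,[\Pi,X]\,S. \tag{9}$$
The middle factor gains arbitrarily many derivatives, and the others lose a fixed number. The lemma is proved.

Plane waves are not square integrable in time, so a little bookkeeping is required. A *wave* is a sum $u=u_0e^{-i\omega t}+u_1$, with $\omega>0$ and $u_1\in H^\infty$. Call the first term its *tone*. Put $\|u\|_s=\langle\omega\rangle^s\|u_0\|+\|u_1\|_s$ and $\Pi u=\Pi u_1$. Write $u=\mathcal O(a)$ if for every $n$ there is an $s$ such that
$$\|u\|_{-s}+\|\Pi u\|_n\le C_n\,a\,\langle\omega\rangle^{-n}, \tag{10}$$
uniformly in all parameters. The same notation will serve for values at a single point of space.

A tone whose amplitude is at most $a$ times a polynomial in $\omega$ is $\mathcal O(a)$. A tame operator $A$ preserves (10) for waves without a tone, because $\Pi Au=A\Pi u+[\Pi,A]u$. A smooth, compactly supported function of time turns a tone into such a wave, since its transform is merely shifted by $\omega$. And $S$ acts on tones through $S=S_0+SGWS_0$. Consequently $m$, $L$, $G$, $S$, $(1+PX)^{-1}$ and polynomially bounded functions of $\nu$ all preserve the order $\mathcal O(a)$.

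In particular $L\Psi$ and $Q$ are $\mathcal O(1)$. Insertion in (6) proves Theorem 1.

*Third, the field near the bubble.* Put $z=y/\delta$. Let $\phi_t(z)$ be the radial map that dilates the cavity uniformly and, outside it, adds $V(t)-V_0$ to $4\pi|z|^3/3$. Take $\Phi_t(y)=\delta\phi_t(y/\delta)$ on a ball containing the drop, and cut it off smoothly to the identity beyond. With all time derivatives,
$$F-1=O\!\left(\frac{\delta^3}{(\delta+|y|)^3}\right),\qquad v=O\!\left(\frac{\delta^3}{(\delta+|y|)^2}\right). \tag{11}$$
The lemma thus applies uniformly for small $\delta$.

A superscript zero will denote the drop at rest with no bubble. Its scattering solution $\Psi^0$ is a tone, polynomially bounded in $L^2(\mathcal B)$. Near the origin its components satisfy $(\nabla^2+\varepsilon\omega^2)\Psi^0=0$. By interior elliptic estimates, $\Psi^0$ and its gradient are polynomially bounded pointwise on a fixed ball about the origin. Let $u_*$ be the tone $\Psi^0(t,0)$, and $e_*$ its electric amplitude.

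In $z$-space, let $X_\infty$ be $X$ for the map $\phi_t$, with $\Lambda$ replaced by $1$ and liquid everywhere outside the cavity. Let $\underline\chi$ be $\chi$ acting on the electric field throughout space. Then $X_\infty-\underline\chi$ decreases as $\langle z\rangle^{-3}$. Define
$$g=-(1+PX_\infty)^{-1}P(X_\infty-\underline\chi)u_*,\qquad Z=(1+X_\infty)g+(X_\infty-\underline\chi)u_* .$$
By the lemma, $g=\mathcal O(1)$ in $L^2(\mathbb R^3)$. It is a gradient, $g=\nabla\psi$, and $PZ=0$. In other words, $u_*+g$ has no curl, and its induction has no divergence. This is electrostatics with memory, and the lemma gives its unique solution.

The magnetic part is a uniform field in laboratory coordinates. Its contribution to $\psi$ is the scalar product of that field with $\phi_t(z)-z$.

The electric part, by rotational symmetry, is uniform in the cavity. In the liquid, in laboratory components, it has the form
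$$\alpha\,e_*+\beta\,\big(3\hat r(\hat r\cdot e_*)-e_*\big).$$
Its radial and tangential amplitudes are $\alpha+2\beta$ and $\alpha-\beta$. A material element keeps its $\mu$ and its direction, so $\varepsilon$ acts at fixed $\mu$. Also $r\partial_r=3w\partial_\mu$. The vanishing of the curl and of the divergence read
$$r\partial_r(\alpha-\beta)=3\beta,\qquad r\partial_r\,\varepsilon(\alpha+2\beta)=-6\varepsilon\beta,$$
which are equations (2). Continuity of tangential $E$ and normal $D$ gives the condition at $\mu=0$.

We need the decay at large distance. From (2),
$$3\partial_\mu\beta=-(w^{-1}+2\varepsilon^{-1}w^{-1}\varepsilon)\beta,\qquad 3\partial_\mu\alpha=2(w^{-1}-\varepsilon^{-1}w^{-1}\varepsilon)\beta .$$
Put $w_0=\mu+V_0$. In each norm on the left of (10), the operators $\varepsilon^{\pm1}$ are bounded, and $w^{-1}-w_0^{-1}$ has norm $O(w_0^{-2})$. Therefore
$$\partial_\mu(w_0\beta)=O(w_0^{-2})\,w_0\beta,\qquad \partial_\mu\alpha=O(w_0^{-2})\,\beta .$$
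The $L^2$ bound controls $(\alpha,\beta)$ at some $\mu\in[0,1]$. Gronwall's inequality, in both directions, gives $\beta=\mathcal O(w_0^{-1})$. Since $g$ is square integrable, it also gives $\alpha-e^{-i\omega t}=\mathcal O(w_0^{-2})$. The electric potential is $r(\alpha-\beta)\,\hat r\cdot e_*$. Thus, pointwise,
$$g,\;Z=\mathcal O(\langle z\rangle^{-3}),\qquad \psi=\mathcal O(\langle z\rangle^{-2}). \tag{12}$$

*Fourth, the near field is joined to the drop.* The construction is the usual one for small inclusions, used for time-harmonic Maxwell fields by Ammari, Vogelius and Volkov (2001). Choose a cutoff $\eta(y)$, equal to $1$ near the origin and supported where the pointwise bounds on $\Psi^0$ hold. Put
$$\Psi^a=\Psi^0+\nabla\big[\eta\,\delta\,\psi(y/\delta)\big],\qquad Z'=(1+X)\Psi^a-(1+X^0)\Psi^0 .$$

There are three sources of difference between $Z'$ and $Z(y/\delta)$. Two are the velocity in $\Lambda$ and the variation of $\Psi^0$ from its value at the origin. By (11) and (12), each contributes $\mathcal O(\delta^3/(\delta+|y|)^2)$ pointwise, and so $\mathcal O(\delta^{5/2})$ in $L^2$. The third is the region where $\eta\neq1$, which contributes $\mathcal O(\delta^3)$. Hence
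$$Z'=Z(y/\delta)+\mathcal O(\delta^{5/2})\quad\text{in }L^2(\mathcal B). \tag{13}$$

The operator $G$ acts as $-1$ on compactly supported gradients, and $\Psi^0=u_k+GX^0\Psi^0$. It follows that $(1-GX)\Psi^a=u_k-GZ'$, or
$$\Psi-\Psi^a=SGZ'.$$

Although $Z(y/\delta)$ is only $\mathcal O(\delta^{3/2})$ in $L^2$, it is $\mathcal O(\delta^{5/2})$ in $L^{6/5}$. By (7) and the Hardy–Littlewood–Sobolev inequality, $G+P$ maps it to $\mathcal O(\delta^{5/2})$ in $L^2$. As $PZ=0$, the projection $P$ of its part inside $\mathcal B$ is minus that of its part outside, which is $\mathcal O(\delta^3)$. With (13), this shows that $GZ'=\mathcal O(\delta^{5/2})$. The lemma then gives $\Psi-\Psi^a=\mathcal O(\delta^{5/2})$.

The field felt by the liquid is accordingly
$$L\Psi=L_0\Psi^0+\mathcal E(y/\delta)+\mathcal O(\delta^{5/2}), \tag{14}$$
where
$$\mathcal E=(\alpha-e^{-i\omega t})e_*+\beta\,\big(3\hat r(\hat r\cdot e_*)-e_*\big).$$
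The polarization is
$$Q=X^0\Psi^0-\nabla\big[\eta\,\delta\,\psi(y/\delta)\big]+Z'+\mathcal O(\delta^{5/2}). \tag{15}$$

In (15), the tone has no negative frequencies, the gradient is orthogonal to every plane wave, and $Z'$ is $\mathcal O(\delta^{5/2})$ in $L^1$. So the second term of (6) is $O(\delta^5)$.

In (14), the tone again drops out of the count, and $\mathcal E(y/\delta)$ is $\mathcal O(\delta^{3/2})$ in $L^2$. The tensor $3\hat r\hat r-1$ has angular average zero, and its square has average $2$. The first term of (6) is therefore $\delta^3|e_*|^2\mathcal N(\omega)+O(\delta^4)$. By (10), every error decreases faster than any power of $\omega$. Averaging $|e_*|^2$ gives $\Theta$, and proves (a).

*Fifth, the consequences.* Suppose $\mathcal N(\omega)=0$. Since $\operatorname{Im}\chi(\nu)>0$ for $\nu>0$, neither $\alpha$ nor $\beta$ has negative frequencies. Before the motion starts, causality makes them equal to the static solution
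$$\alpha=e^{-i\omega t},\qquad \beta=-\frac{\varepsilon(\omega)-1}{2\varepsilon(\omega)+1}\,\frac{V_0}{w_0}\,e^{-i\omega t}. \tag{16}$$
The differences from (16) are square integrable in time, have only positive frequencies, and vanish on a half line. By the uniqueness theorem for Hardy functions, they vanish identically.

So (16) holds at all times, and the first of equations (2) requires $\beta/w=\beta/w_0$. As $\beta\neq0$, the volume is constant. That proves (b).

For the probabilities, let $\mathbf n$ be the number of escaping photons. The state is Gaussian, and Wick's theorem gives
$$\langle\mathbf n(\mathbf n-1)\rangle=N^2+\iint|\langle b_k^\dagger b_{k'}\rangle|^2+\iint|\langle b_kb_{k'}\rangle|^2 .$$
The second term is the trace of the square of a positive operator with trace $N$. It is at most $N^2=O(\delta^6)$.

By (5), $\langle b_kb_{k'}\rangle$ pairs $a_k$, and the positive-frequency part of the scattering solution for $k$, with the negative-frequency part of the solution for $k'$. The term $a_k$, or a tone, evaluates the latter at frequency $-\omega$, with a polynomially bounded weight. The remaining part is estimated by duality between $H^{-s}$ and $H^s$. In both cases (10) controls the norm in $L^2(d^3k\,d^3k')$, and it remains to count powers of $\delta$.

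In the photon sector, the first factor is of order one and the second is $\mathcal O(\delta^{5/2})$, by (15). In the matter sector, (14) gives three contributions:

- The tone $L_0\Psi^0$ paired with $\Pi\mathcal E(y/\delta)$ is $O(\delta^3\log\delta^{-1})$, by (12) and the pointwise bound on $\Psi^0$ near the origin.
- The same tone paired with the remainder is $O(\delta^{5/2})$.
- Everything else pairs two factors that are each $\mathcal O(\delta^{3/2})$.

Thus $\langle\mathbf n(\mathbf n-1)\rangle=O(\delta^5)$. This quantity bounds $\sum_{j\ge2}j\,\mathrm{Prob}(\mathbf n=j)$, and (c) follows.

For a Debye liquid, $\operatorname{Re}\chi\ge0$ on the real axis. Let $A$ be $1+X_\infty$ compressed to gradient fields. Its real part on $H^0$ has a positive lower bound that is independent of $\tau_D$. Its repeated commutators with $\partial_t$ are bounded uniformly, and hence so are those of $A^{-1}$. It follows that $A^{-1}$ is bounded on every $H^s$. By the analog of (9), it is tame, uniformly for $0\le\tau_D\le1$.

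Since $|\chi-\Delta|\le\Delta\tau_D|\nu|$, the field $g$ differs by $\mathcal O(\tau_D)$ from its value at $\tau_D=0$. There $\varepsilon$ is a number, and (2) is solved by
$$\alpha=e^{-i\omega t},\qquad \beta=-\kappa\,(V/w)\,e^{-i\omega t}.$$
With $\operatorname{Im}\chi=\Delta\tau_D\nu+O(\tau_D^3\nu^3)$, this gives
$$\mathcal N(\omega)=2\kappa^2\Delta\tau_D\int_0^\infty\nu\,d\nu\int_0^\infty d\mu\,\big|\widehat{(V/w)}(\omega+\nu)\big|^2+O\big(\tau_D^2\langle\omega\rangle^{-n}\big).$$
Now use $\int_0^\sigma\omega^4(\sigma-\omega)\,d\omega=\sigma^6/30$ and Parseval's formula:
$$\int_0^\infty\omega^4\mathcal N\,d\omega=\frac{\kappa^2\Delta\tau_D}{30}\int dt\int_0^\infty d\mu\,\Big[\partial_t^3\frac{V}{\mu+V}\Big]^2+O(\tau_D^2).$$

The derivative in the bracket is $\mu\,(\dddot V/w^2-6\dot V\ddot V/w^3+6\dot V^3/w^4)$. For $j\ge4$,
$$\int_0^\infty\mu^2w^{-j}d\mu=\frac{2V^{3-j}}{(j-1)(j-2)(j-3)},$$
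so the $\mu$ integral equals
$$\frac{\dddot V^{\,2}}{3V}-\frac{\dot V\ddot V\dddot V}{V^2}+\frac{6\dot V^2\ddot V^2+2\dot V^3\dddot V}{5V^3}-\frac{6\dot V^4\ddot V}{5V^4}+\frac{12\dot V^6}{35V^5}.$$
Integrating by parts, in time, the two terms linear in $\dddot V$ gives (4). The result is unchanged by reversing the motion. This completes the proof of Theorem 2.

The theorems concern a prescribed motion of a linear, local medium at zero temperature, and the second assumes an incompressible liquid and an empty cavity. They say nothing about heat, shocks or ionization in the gas. Their error constants have not been evaluated, so the figures that follow are scales only.

Take a radius of one micron and a time of 100 picoseconds, which is about a dozen Debye times of water. Then $(R/c\tau)^6$ is about $10^{-27}$, while $(R/c\tau)^3$ is about $4\times10^{-14}$. Absorption raises the scale of the effect by some thirteen powers of ten. But the photons are microwaves, and the observed flash contains about a million optical ones. Nothing here suggests that the motion of the wall produces it.

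What, then, becomes of the probability that Schwinger asked for, that of emitting no photon at all? It does fall below one, and for a small bubble (3) says by how much. When a photon escapes, it almost always escapes alone. Its partner has stayed behind, to warm the water.
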